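\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\pD}{{}^p\mathsf{D}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title{Subcanonical orbital degeneracy loci}
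\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedetti, Filippini, Manivel and Tanturri proved that an orbital degeneracy locus modelled on a Gorenstein cone is subcanonical: its dualizing sheaf comes from the ambient variety. We replace their hypothesis by a necessary and sufficient condition. For a regular section of an ample bundle and a normal or Cohen--Macaulay cone, a locus of dimension at least two is subcanonical if and only if it satisfies $S_2$ and the cone has trivial dualizing sheaf. For general sections of ample, globally generated bundles, the criterion extends to all cones. Examples show that the hypotheses cannot be dropped. We also give a closed formula for the canonical bundle in the case of parabolic orbits, and complete the list of Gorenstein parabolic orbit closures of classical type.
\end{abstract}

\section{Introduction}

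Orbital degeneracy loci were introduced by Benedetti, Filippini, Manivel and Tanturri in \cite{BFMT1}. The data are a $G$-stable cone $Y$ in a representation $V$, a principal $G$-bundle $\cE$ on a smooth variety $X$, and a section $s$ of the associated vector bundle $\cE_V$. The locus $D_Y(s)$ consists of the points where $s$ falls into $Y$. To obtain Fano or Calabi--Yau varieties in this way, one would like $D_Y(s)$ to be \emph{subcanonical}, meaning that its dualizing sheaf is the restriction of a line bundle on $X$.

In \cite{BFMT1} this was deduced from the existence of a crepant Kempf collapsing. The main theorem of \cite{BFMT2}, Theorem 2.11, asks only that $Y$ be Gorenstein and that $D_Y(s)$ have the expected codimension. Its authors suggest that no weaker hypothesis gives a good control of the canonical bundle, but they do not prove a converse.

Our main purpose is to find the exact condition. Call $Y$ \emph{$K$-trivial} if its dualizing sheaf is trivial outside a subset of codimension two. A Cohen--Macaulay cone is $K$-trivial exactly when it is Gorenstein, but $K$-trivial cones need not be Cohen--Macaulay or normal. Let $X$ be projective, $\cE_V$ ample and $s$ regular (Definition \ref{def:regular}), with $\dim D_Y(s)\ge 2$. We prove in Theorem \ref{thm:main} that
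\[
D_Y(s)\text{ is subcanonical}\iff Y\text{ is $K$-trivial and }D_Y(s)\text{ satisfies }S_2,
\]
provided that $Y$ is seminormal, or $Y$ is Cohen--Macaulay, or $\cE_V$ is globally generated and $s$ is general. The implication from right to left is an adjunction argument and needs no positivity. The substance is the other one. It shows, for instance, that a single subcanonical locus of expected dimension at least two, however singular, forces a Cohen--Macaulay cone to be Gorenstein. The statement fails for curves, for bundles that are only globally generated, and for special sections when the cone is arbitrary. For curves we recover it under a stronger positivity assumption.

The closest earlier results concern special cones or special bundles. Picard groups of classical degeneracy loci were computed by Ein \cite{Ein} and Debarre \cite{Deb}. For linear sections, the converse is related to the theorem of Ravindra and Srinivas on class groups of general hyperplane sections \cite{RS}, and to the result of Shimomoto, Taniguchi and Tavanfar \cite{STT} that lifts the quasi-Gorenstein property from a nonsingular hypersurface section. Local analogues for a Cartier divisor are due to Koll\'ar \cite{Kol} and to Bhatt and de Jong \cite{BdJ}. As in \cite{Kol}, we combine topological Chern classes with the negativity lemma and the exponential sequence.

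Our second goal is to apply the criterion to parabolic orbits. We express the line bundle that gives the canonical class in terms of an $\mathfrak{sl}_2$-triple. We then determine all Gorenstein orbit closures of $GL_m\times SO_n$ and $GL_m\times Sp_n$ on matrices. This is the part of the classical types left open in \cite[\S 3]{BFMT2}. The orbits of injective matrices were treated by L\H{o}rincz \cite{Lor}, whose results we use. We do not revisit the classification in the exceptional types, for which see \cite{KW} and \cite[\S 4]{BFMT2}.

Section \ref{sec:can} introduces $K$-trivial cones and computes the dualizing sheaves of their degeneracy loci. Section \ref{sec:ample} contains the converse and the counterexamples. Section \ref{sec:par} is devoted to parabolic orbits.

\section{The canonical bundle of an orbital degeneracy locus}\label{sec:can}

We work over $\CC$, and varieties are irreducible. Throughout, $X$ is a smooth variety, $G$ a linear algebraic group, $\cE$ a principal $G$-bundle on $X$, and $V$ a $G$-module of dimension $v$. We put $E=\cE_V$. For an equidimensional scheme $Z$, the dualizing sheaf $\omega_Z$ is the lowest cohomology sheaf of the dualizing complex. It always satisfies $S_2$.

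\subsection{Cones and regular sections}

A \emph{cone} is a variety $Y$ with an action of $G\times\CC^*$ and a finite equivariant morphism to $V$, on which $\CC^*$ acts by homotheties. The main examples are the subvarieties of $V$ stable under $G$ and homotheties, and their normalizations. Let $\cY=\cE_Y$, with its maps $\pi:\cY\to X$ and $\phi:\cY\to E$. For a section $s$ of $E$ we put
\[
D=D_Y(s)=\phi^{-1}(s(X)),\qquad d=\dim\cY-v.
\]
The scheme $D$ is finite over $X$, and for $Y\subset V$ it is the locus of \cite{BFMT1}. It is locally cut out in $\cY$ by $v$ equations, so its components have dimension at least $d$, the \emph{expected dimension}. We call $D$ \emph{subcanonical} if $\omega_D\simeq L|_D$ for some $L\in\Pic X$.

\begin{definition}\label{def:regular}
The section $s$ is regular if these $v$ equations form a regular sequence at every point of $D$.
\end{definition}

\begin{lemma}\label{lem:regular}
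Suppose that $\dim D=d$. If $Y$ is Cohen--Macaulay or $D$ is reduced, then $s$ is regular. A general section of a globally generated bundle is regular.
\end{lemma}

\begin{proof}
The Cohen--Macaulay case is standard. Suppose that $D$ is reduced, with ideal $I$. At a generic point of $D$, the local ring of $\cY$ has dimension $v$ and its maximal ideal is generated by the $v$ equations, so it is regular. The local surjection $\cO_D[T_1,\dots,T_v]\to\bigoplus I^i/I^{i+1}$ is therefore injective at the generic points of $D$, hence everywhere. This means that the equations form a regular sequence.

If $E$ is generated by a finite-dimensional space of sections $W$, the incidence variety
\[
\cD=\{(s,y)\in W\times\cY : s(\pi(y))=\phi(y)\}
\]
is an affine bundle over $\cY$. A general fibre of $\cD\to W$ is thus empty or reduced of dimension $d$.
\end{proof}

The same argument shows that a general $D$ is normal, or satisfies $S_2$, when $Y$ has that property. If $s$ is regular, $D$ is Cohen--Macaulay (resp.\ Gorenstein) at a point exactly when $\cY$ is. On the Cohen--Macaulay locus we have the adjunction formula
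\begin{equation}\label{eq:adj}
\omega_D\simeq(\omega_{\cY}\otimes\pi^*\det E)|_D.
\end{equation}

\begin{remark}\label{rem:units}
Let $\Gamma$ be a $\CC^*$-variety with a finite equivariant map to $V$, or to $E$ when $X$ is projective. An invertible function defined outside a subset of codimension at least two in $\Gamma$ is constant. Indeed, it extends to a unit on the normalization, whose ring of functions is a nonnegatively graded domain equal to $\CC$ in degree zero.
\end{remark}

\subsection{The canonical bundle in the $K$-trivial case}

\begin{definition}
A cone $Y$ is $K$-trivial if $\omega_Y$ is free of rank one outside a closed subset of codimension at least two.
\end{definition}

If $Y$ satisfies $S_2$, this says that $\omega_Y\simeq\cO_Y$, that is, $Y$ is quasi-Gorenstein. If $Y$ is Cohen--Macaulay, it says that $Y$ is Gorenstein.

Let $Y$ be $K$-trivial. A generator $\sigma_Y$ of $\omega_Y$ extends to a generator on the whole Cohen--Macaulay locus, since $\cO_Y$ and $\omega_Y$ both satisfy $S_2$ there. It is unique up to a scalar by Remark \ref{rem:units}. So we get a character of $G\times\CC^*$,
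\[
\Lambda_Y=\det V\otimes\CC\sigma_Y .
\]
We write $N$ for its weight under $\CC^*$. When $Y\subset V$ is Gorenstein, the minimal resolution of its coordinate ring over $A=\CC[V]$ ends with $\Lambda_Y^*\otimes A(-N)$.

\begin{theorem}\label{thm:suff}
Let $Y$ be $K$-trivial and $s$ regular, and suppose that $D$ satisfies $S_2$. Then
\[
\omega_D\simeq(K_X\otimes\cE_{\Lambda_Y})|_D .
\]
\end{theorem}

\begin{proof}
On the Cohen--Macaulay locus of $\cY$, the generator $\sigma_Y$ identifies $\omega_\cY$ with $\pi^*(K_X\otimes\cE_{\CC\sigma_Y})$. By \eqref{eq:adj}, the formula holds on the Cohen--Macaulay locus of $D$. Its complement has codimension at least three and both sheaves satisfy $S_2$, so the isomorphism extends to $D$.
\end{proof}

For a Gorenstein $Y\subset V$ this is \cite[Theorem 2.11]{BFMT2}.

\begin{example}
The cone over a projectively normal abelian variety of dimension at least two is normal and $K$-trivial, but not Cohen--Macaulay. Its general degeneracy loci are subcanonical, so the Gorenstein condition is not necessary.
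\end{example}

\begin{example}
Let $O$ be a nilpotent orbit in a semisimple Lie algebra $\fg$, and $Y$ the normalization of its closure. The boundary of $O$ has codimension at least two, and the Kirillov--Kostant form has degree one. So $Y$ is $K$-trivial, with $N=\dim\fg-\frac12\dim O$. For a general section of a globally generated bundle $\cE_\fg\otimes L$, we get $\omega_D\simeq(K_X\otimes L^N)|_D$. This includes the non-normal orbit closures, which are never Gorenstein.
\end{example}

\section{Degeneracy loci of ample bundles}\label{sec:ample}

In this section $X$ is projective. Following Sommese \cite{Som}, $E$ is \emph{$a$-ample} if, on the bundle $\PP(E^*)$ of lines in $E^*$, some positive power of $\cO(1)$ is globally generated and defines a morphism with fibres of dimension at most $a$. Ampleness is the case $a=0$.

\subsection{A topological lemma}

We use algebraically constructible complexes with coefficients in a field $\Bbbk$. The standard and perverse $t$-structures are denoted by $\DD^{\ge i}$ and $\pD^{\ge i}$, and we use the estimates of \cite[\S\S 4.1--4.2]{BBD}. A complex on $E$ is \emph{monodromic} if its cohomology sheaves are locally constant on the $\CC^*$-orbits.

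The next lemma is only a tool, and we claim no novelty for it. Its proof is the affineness argument of \cite{Som,FL81}, written with the kernel of Laumon's homogeneous Fourier transform \cite{Lau}.

\begin{lemma}\label{lem:top}
Let $E$ be $a$-ample, $s$ any section, and $K\in\pD^{\ge v+d}(E)$ monodromic. Then the fibre of the restriction map $R\Gamma(E,K)\to R\Gamma(X,s^*K)$ lies in $\DD^{\ge d-a+1}$.
\end{lemma}

\begin{proof}
Let $\cL$ be the derived direct image of $\Bbbk$ under the inclusion $\CC\setminus\{-1\}\subset\CC$. It is an extension of the shifted skyscraper $\Bbbk_{\{-1\}}[-1]$ by $\Bbbk_\CC$. Moreover $R\Gamma_c(\Delta,\cL)=0$ for every open set $\Delta\ni-1$ homeomorphic to a disc.

Let $\Omega=\{\xi\in E^*:\langle\xi,s\rangle=1\}$. It is the complement in $\PP(E^*)$ of the zero locus of a section of $\cO(1)$. Hence it is proper over an affine variety, with fibres of dimension at most $a$. Put $T=\Omega\times_XE$, with the projection $q:T\to E$ and the pairing $\tau:T\to\CC$.

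The map $q$ is smooth of relative dimension $v-1$. Restriction to the principal divisor $\tau=-1$ lowers perverse degrees by at most one. So $P=q^*K\otimes\tau^*\cL$ lies in $\pD^{\ge d+2v-1}$. Since $T\to\Omega$ is affine, Artin's vanishing theorem gives
\begin{equation}\label{eq:artin}
R\Gamma_c(T,P)\in\DD^{\ge d+2v-1-a}.
\end{equation}

Let $X'=\{s\ne0\}$, and define $\iota:X\times\CC\to E$ by $\iota(x,\lambda)=\lambda s(x)$. Over $X'$ the fibres of $q$ are affine spaces of dimension $v-1$, and elsewhere they are empty. On the fibre over $\lambda s(x)$ the function $\tau$ equals $\lambda$. On every other nonempty fibre it is a nonconstant affine function, so $\tau^*\cL$ has no compactly supported cohomology there. Therefore
\[
R\Gamma_c(T,P)[2v-2]\simeq R\Gamma_c(X'\times\CC,\iota^*K\otimes\cL)\simeq R\Gamma_c(X\times\CC,\iota^*K\otimes\cL).
\]
The second isomorphism holds because $\iota^*K$ is constant along $\CC$ over $X\setminus X'$.

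Let $F$ be the direct image of $\iota^*K$ on $\CC$. It is locally constant on $\CC^*$, and the last complex above is $R\Gamma_c(\CC,F\otimes\cL)$. The disc $\CC\setminus[0,\infty)$ and the ray $[1,\infty)$ contribute nothing to it. So it equals $R\Gamma_c([0,1),F)$, the fibre of
\[
R\Gamma([0,1],F)\longrightarrow F_1=R\Gamma(X,s^*K).
\]
Finally, consider $R\Gamma(E,K)\to R\Gamma([0,1],F)\to F_0$. The second map is an isomorphism, and so is the composite because $K$ is monodromic \cite[Proposition 3.7.5]{KS}. Hence the first is an isomorphism, and \eqref{eq:artin} gives the claim.
\end{proof}

\begin{remark}\label{rem:meet}
Let $\Gamma$ be a $\CC^*$-variety with a finite equivariant map to $E$, of dimension at least $v+a$. Apply the lemma to the direct image of the constant sheaf on the smooth locus $\Gamma^\sm$. Injectivity on $H^0$ shows that the preimage of $s(X)$ in $\Gamma$ is nonempty. Its components have dimension at least $\dim\Gamma-v$. For $a=0$ this is due to Fulton and Lazarsfeld \cite{FL83}.
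\end{remark}

\subsection{Rank one sheaves on a normal cone}

\begin{proposition}\label{prop:rigid}
Let $Y$ be normal, $E$ be $a$-ample, $d\ge a+2$, and $s$ any section. Let $B\subset D$ be closed, with $\dim B\le d-3$, and give $D^\circ=D\setminus B$ its reduced structure.
\begin{enumerate}
\item Every regular function on $D^\circ$ is constant.
\item Let $M$ be a reflexive sheaf of rank one on $\cY$. If $M$ is locally free at the points of $D^\circ$ and $M|_{D^\circ}$ is trivial, then $M\simeq\cO_\cY$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j:\cY^\sm\to\cY$ be the inclusion and $\rho$ a local system on $\cY^\sm$. The complex $K=Rj_*\rho$ lies in $\pD^{\ge v+d}$, and $\phi_*K$ is monodromic. As $D$ is locally defined by $v$ equations, $K|_D\in\pD^{\ge d}$. So $R\Gamma_B(D,K|_D)$ lies in $\DD^{\ge d-\dim B}\subset\DD^{\ge3}$. Together with Lemma \ref{lem:top}, this shows that the fibre of
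\begin{equation}\label{eq:res}
R\Gamma(\cY^\sm,\rho)\longrightarrow R\Gamma(D^\circ,Rj_*\rho)
\end{equation}
lies in $\DD^{\ge3}$. Thus \eqref{eq:res} is bijective on $H^0$ and injective on $H^2$. The same holds for $\rho=\ZZ$: the fibre then has finitely generated cohomology, and its reduction modulo every prime lies in $\DD^{\ge3}$.

Since $\cY$ is normal, $j_*\ZZ=\ZZ$, so $D^\circ$ is connected. The components of $D$ are projective, and $B$ has codimension at least three in each. Cutting with general hypersurfaces through two given points, we see that any two points of $D^\circ$ lie on a complete connected curve in $D^\circ$. This proves (1).

Let $U\supset\cY^\sm\cup D^\circ$ be the open set where $M$ is locally free. The class $c_1(M)\in H^2(U,\ZZ)$ vanishes on $D^\circ$, so its image in $H^2(D^\circ,Rj_*\ZZ)$ is zero. By \eqref{eq:res}, $c_1(M|_{\cY^\sm})=0$.

Choose a projective resolution $\mu:U'\to U$ which is an isomorphism over $\cY^\sm$, and a smooth projective compactification $\overline U$ of $U'$. Extend $\mu^*M$ to a line bundle $\overline M$ on $\overline U$. The kernel of $H^2(\overline U,\ZZ)\to H^2(\cY^\sm,\ZZ)$ is generated by the classes of the divisors in the complement. Hence
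\[
\overline M\simeq P\otimes\cO(\Gamma),\qquad P\in\Pic^0(\overline U),
\]
with $\Gamma$ disjoint from $\cY^\sm$. On $U'$ the divisor $\Gamma$ is $\mu$-exceptional and numerically trivial over $U$. It is therefore zero on $U'$, by the negativity lemma \cite[Lemma 3.39]{KM}. So $\mu^*M\simeq P|_{U'}$. By Hodge theory, $P$ is the line bundle of a unitary local system $\rho$ of rank one.

Let $u$ trivialize $M$ on $D^\circ$, and consider $\mu^*u$ on the reduced scheme $D'=\mu^{-1}(D^\circ)$. Its norm is locally the modulus of a holomorphic function, so it is constant on compact connected analytic subsets. The fibres of $\mu$ are connected, hence the preimage of a complete connected curve in $D^\circ$ is such a subset. Thus the norm is constant on $D'$, and $\mu^*u$ is a flat section.

By proper base change, $H^0(D^\circ,\mu_*\rho)\ne0$. The sheaf $\mu_*\rho$ embeds into $j_*(\rho|_{\cY^\sm})$ on $U$, so \eqref{eq:res} gives $H^0(\cY^\sm,\rho)\neq0$. Hence $\rho$ is trivial on $\cY^\sm$, and therefore on $\overline U$. It follows that $P\simeq\cO_{\overline U}$. So $M$ is trivial on $\cY^\sm$, and being reflexive it is trivial on $\cY$.
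\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:main}
Let $X$ be smooth and projective, $E=\cE_V$ be $a$-ample, and $s$ a regular section. Suppose that $d\ge a+2$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $Y$ is seminormal, for instance normal;
\item[(ii)] $Y$ is Cohen--Macaulay;
\item[(iii)] $E$ is globally generated and $s$ is general.
\end{enumerate}
Then $D=D_Y(s)$ is subcanonical if and only if $Y$ is $K$-trivial and $D$ satisfies $S_2$. In that case $K_X\otimes\cE_{\Lambda_Y}$ is the only line bundle on $X$ whose restriction is $\omega_D$.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{thm:suff}. Suppose that $\omega_D\simeq L|_D$. Then $D$ satisfies $S_2$, so it is Cohen--Macaulay, and hence Gorenstein, outside codimension three.

Let $Y^\circ$ be the Gorenstein locus of $Y$, so that $U=\cE_{Y^\circ}$ is that of $\cY$. Put $D^\circ=D\cap U$ and $B=D\setminus U$. Since $s$ is regular, $\dim B\le d-3$. Remark \ref{rem:meet}, applied to the components of $\cY\setminus U$, shows that they have codimension at least three. By \eqref{eq:adj}, the line bundle
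\[
M=\omega_U\otimes\pi^*(\det E\otimes L^{-1})
\]
has a trivialization $u$ on $D^\circ$. If $M$ is trivial, restriction to a fibre of $\pi$ shows that $Y$ is $K$-trivial.

\smallskip
\emph{Step 1: the normalization.}
Let $\nu:\widetilde\cY\to\cY$ be the normalization, and use tildes for preimages. Apply Proposition \ref{prop:rigid} to the reflexive extension of $\nu^*M$. We get a trivialization $\sigma$ of $\nu^*M$ on $\widetilde U$. By part (1) of that proposition, we may scale it so that $\sigma=\nu^*u$ at all points of $\widetilde D^\circ$.

The vertices of the cones form a section of $\widetilde\cY\to X$, so $\Pic X\to\Pic\widetilde U$ is injective. Hence $L$ is determined by the triviality of $\nu^*M$. This proves uniqueness. It also shows, with Remark \ref{rem:units}, that $L$ and the line $\CC\sigma$ do not depend on $s$.

\smallskip
\emph{Step 2: $\sigma$ descends to a continuous section of $M$.}
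Let $\Gamma$ be a component of $\widetilde\cY\times_\cY\widetilde\cY$ of dimension at least $\dim\cY-1$. The function $(y_1,y_2)\mapsto\sigma(y_1)/\sigma(y_2)$ is invertible on the part of $\Gamma$ lying over $U$, whose complement has codimension at least two. So it is constant, by Remark \ref{rem:units}. By Remark \ref{rem:meet}, the part of $\Gamma$ over $D$ has dimension at least $d-1$, so it contains a point over $D^\circ$. The constant is therefore $1$.

Now let $y\in U$. The points of $\nu^{-1}(y)$ correspond to the analytic branches of $U$ at $y$. If two branches meet in codimension one, the corresponding pair $(y_1,y_2)$ lies on such a component $\Gamma$, so $\sigma(y_1)=\sigma(y_2)$. As $U$ is Cohen--Macaulay, its germ at $y$ is connected in codimension one \cite{Har}. Thus $\sigma$ is constant on $\nu^{-1}(y)$, and it defines a continuous nowhere vanishing section of $M$.

\smallskip
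\emph{Step 3: conclusion.}
In case (i), this section is regular by seminormality, and $M$ is trivial.

In case (ii), Step 2 shows that $\omega_{Y^\circ}$ is topologically trivial. The space $Y$ is Stein and Cohen--Macaulay, and $Y\setminus Y^\circ$ has codimension at least three. So Scheja's extension theorem \cite{Sch} gives $H^1(Y^\circ,\cO^{\mathrm{an}})=0$. By the exponential sequence, $\omega_{Y^\circ}$ is holomorphically trivial. The trivialization and its inverse extend to $Y$, because $\cO_Y$ and $\omega_Y$ are maximal Cohen--Macaulay. The graded module $\omega_Y$ is thus free at the vertex, hence free.

In case (iii), let $\bar\sigma$ be the image of $\sigma$ in $Q=\nu_*\nu^*M/M$, and suppose that $\bar\sigma\ne0$. As $U$ satisfies $S_2$, the support of $\bar\sigma$ has a component of codimension one. This is a component of the non-normal locus, so its closure is $\CC^*$-stable, and it meets $D^\circ$ by Remark \ref{rem:meet}.

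Recall that $Q$ and $\cO_U\bar\sigma$ do not depend on $s$. Apply generic flatness to the pullback of $Q/\cO_U\bar\sigma$ to $\cD$. For general $s$, the inclusion $\cO_U\bar\sigma\subset Q$ stays injective on $D^\circ$, so $\bar\sigma|_{D^\circ}\neq0$. But for general $s$ the scheme $\widetilde D^\circ$ is reduced. Then $\sigma=\nu^*u$ on this scheme, which gives $\bar\sigma|_{D^\circ}=0$, a contradiction. Hence $\sigma$ is a section of $M$, and it trivializes $M$.
\end{proof}

With Lemma \ref{lem:regular}, we obtain the converse of \cite[Theorem 2.11]{BFMT2}.

\begin{corollary}\label{cor:CM}
Let $X$ be projective, $\cE_V$ ample and $d\ge2$.
\begin{enumerate}
\item If $Y$ is Cohen--Macaulay and $D_Y(s)$ has the expected dimension, then $D_Y(s)$ is subcanonical if and only if $Y$ is Gorenstein. Its dualizing sheaf is trivial if and only if, in addition, $K_X^{-1}\simeq\cE_{\Lambda_Y}$.
\item If $Y$ is normal, $\cE_V$ is globally generated and $s$ is general, then $D_Y(s)$ is subcanonical if and only if $Y$ is quasi-Gorenstein.
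\end{enumerate}
\end{corollary}

\subsection{The case of curves}

For $d=1$ we use the universal family, as in the classical equivalence criteria. Write $\mathfrak m_x$ for the ideal of a point $x\in X$.

\begin{proposition}\label{prop:curves}
Let $Y\subset V$ be normal and $d=1$. Suppose that $W=H^0(X,E)$ surjects onto $E/\mathfrak m_x^2\mathfrak m_y\mathfrak m_zE$ for all distinct $x,y,z\in X$. There is a line bundle $L$ on $X$ with $\omega_{D_Y(s)}\simeq L|_{D_Y(s)}$ for general $s$ if and only if $Y$ is $K$-trivial.
\end{proposition}

\begin{proof}
Sufficiency is Theorem \ref{thm:suff}. For the converse, consider the proper map $p:\cD\to W$. Here $\cD$ is normal, of dimension $\dim W+1$, and has the same class group as $\cY$.

Let $\Sigma\subset\cD$ be the locus where $p$ is not smooth. Membership in $\Sigma$ depends only on the point and on the $1$-jet of $s$ there. Over $\cY^\sm$ it says that a $c\times(c+1)$ matrix drops rank, where $c=\codim_VY$. This matrix is arbitrary because $W$ generates $1$-jets. As $\cY$ is normal, $\Sigma$ has codimension at least two. In particular $p$ is surjective and $p(\Sigma)\ne W$.

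Let $W'$ be either $W$, or the affine space of sections with a given $1$-jet at a point $x$. We claim that $D_Y(s)$ is irreducible for general $s\in W'$. Consider the triples $(s,y,z)$ with $s\in W'$ and $y,z$ distinct points of $D_Y(s)$, both different from $x$ in the second case. They form an affine bundle over an open subset of $\cY\times\cY$, hence an irreducible variety. The square of the generic fibre over $W'$ is therefore irreducible. So that fibre is geometrically irreducible, which proves the claim. In particular all fibres of $p$ are connected.

Let $\Gamma\subset\cD$ be a prime divisor not dominating $W$. Since $\codim\Sigma\ge2$, its image $\Delta$ is a hypersurface, $p^*\Delta$ is reduced, and each component of $p^*\Delta$ dominates $\Delta$. If $\Delta\not\subset p(\Sigma)$, the general fibre over $\Delta$ is smooth and connected. Otherwise $\Delta$ is the image of a component of $\Sigma$, hence a union of spaces $W'$. In both cases the general fibre over $\Delta$ is irreducible. Thus $\Gamma=p^*\Delta$ is principal.

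The pullback of $\omega_\cY\otimes\pi^*(\det E\otimes L^{-1})$ to $\cD$ is trivial on general fibres of $p$. By the seesaw theorem it is represented by a combination of such divisors $\Gamma$, so it is trivial. Hence $\omega_Y\simeq\cO_Y$.
\end{proof}

\subsection{Sharpness of the hypotheses}

\begin{example}[Dimension]
Let $C$ be a smooth plane cubic and $Y\subset\CC^6$ the cone over the Segre embedding of $C\times\PP^1$. It is normal and not $K$-trivial. Take $X=\PP^4$ and $E=\cO(1)^{\oplus6}$. A general $D$ is a hyperplane section of $C\times\PP^1$, isomorphic to $C$, so $\omega_D$ is trivial. Replacing $X$ by $X\times\PP^a$ gives a counterexample with $E$ $a$-ample and $d=a+1$, for every $a$.
\end{example}

\begin{example}[Positivity]
Let $Y$ be the variety of $3\times2$ matrices of rank at most one. It is normal and Cohen--Macaulay, but not Gorenstein. On $X=\PP^n$ take a general matrix with one column of constants and one of linear forms. The bundle $E$ is globally generated, and $D$ is a linear subspace of codimension two, which is subcanonical.
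\end{example}

\begin{example}[Conditions (i)--(iii)]
We exponentiate a failure of Kodaira vanishing, in the spirit of \cite{AJ,BdJ}. Let $l\ge3$, and consider the bundle of rank one quotients of $\cO\oplus\cO(2)\oplus\cO(3)$ over $\PP^l$. Let $\xi$ be its tautological class and $h$ the hyperplane class of $\PP^l$. The three summands give sections $z,x,y$ of $\xi$, $\xi-2h$, $\xi-3h$. The equation $y^2z=x^3$ defines a family of cuspidal cubics $f:T\to\PP^l$, with $\omega_{T/\PP^l}=\cO(-h)$. So $R^1f_*\cO_T=\cO(1)$. Also $H^1(T,\ZZ)=0$, as $T$ is homeomorphic to a $\PP^1$-bundle over $\PP^l$.

A nonzero linear form $w\in H^0(\PP^l,\cO(1))=H^1(T,\cO_T)$ therefore gives a nontrivial, numerically trivial line bundle $M=\exp(w)$. Embed $T$ by $H=\xi+h$, and let $H_0$ be the hyperplane section $zw=0$. By duality, $z:R^1f_*\cO(-\xi)\to R^1f_*\cO_T$ is split surjective. Hence $w$ lies in the image of $zw:H^1(T,\cO(-H))\to H^1(T,\cO_T)$, and $M|_{H_0}$ is trivial.

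Let $S\subset T$ be a general member of $|\omega_T^{-1}\otimes M(kH)|$, with $k\gg0$. Then $\omega_S=M(kH)|_S$, and $M|_S$ is nontrivial because $H^0(T,M)=H^1(T,M(-S))=0$. So the cone $Y$ over $S$ is not $K$-trivial. Take for $X$ the hyperplane cutting out $H_0$, and for $s$ the tautological section of $V\otimes\cO_X(1)$. This section is regular. The locus $D=S\cap H_0$ has dimension $l-1\ge2$, and $\omega_D=\cO_D(k+1)$.
\end{example}

\section{Gorenstein parabolic orbits}\label{sec:par}

If an orbit closure $Y\subset V$ or its normalization is $K$-trivial, we can evaluate the generator of the dualizing sheaf at a point $x$ of the open orbit. Writing $\Lambda$ for the associated character and $G_x$ for the stabilizer, we get
\begin{equation}\label{eq:stab}
\Lambda|_{G_x}\simeq\det(V/T_xY).
\end{equation}

\subsection{A formula for the canonical bundle}

Let $\fg=\bigoplus\fg_i$ be the grading of a simple Lie algebra defined by a simple root. Let $G$ be the connected group with Lie algebra $\fg_0$ acting on $V=\fg_1$. The centre of $\fg_0$ is spanned by the element $t$ that acts on $\fg_i$ by $i$. So $\Lambda$ is determined by the integer $N$, through $\Lambda^{v}\simeq(\det V)^N$. In \cite[\S 4]{BFMT2} this integer is found orbit by orbit, mostly from resolutions or Hilbert series. The uniform expression below is akin to the order formula of \cite{SKKO}.

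Complete $x\in\fg_1$ to an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $h\in\fg_0$ and $y\in\fg_{-1}$. Let $\fg_i(j)$ be the $j$-eigenspace of $h$ in $\fg_i$, and $(\ ,\ )$ a nonzero invariant form on $\fg$.

\begin{proposition}
If $Y=\overline{Gx}\ne V$, or its normalization, is $K$-trivial, then
\[
N=\dim V-\frac{2(t,t)}{4(t,t)-(h,h)}\sum_{j>0}j\bigl(\dim\fg_0(j)-\dim\fg_1(j+2)\bigr).
\]
\end{proposition}

\begin{proof}
The element $z=t-h/2$ lies in the centralizer $\fg_0^x$. Hence $(z,h)=([z,x],y)=0$, and $(t,z)=(z,z)=(t,t)-(h,h)/4$. If $z=0$, then $[\fg_0,x]=\fg_1$, contrary to $Y\neq V$. As $\mathrm{ad}\,z$ has rational eigenvalues, $(z,z)\ne0$.

The differential of the character $\Lambda\otimes\det V^*$ is $(N-v)(t,\cdot)/(t,t)$. By \eqref{eq:stab}, its value at $z$ is
\[
-\tr(z\mid\fg_0/\fg_0^x)=\tr(z\mid\fg_0^x)=-\tfrac12\tr(h\mid\fg_0^x).
\]
The map $\mathrm{ad}\,x:\fg_0(j)\to\fg_1(j+2)$ is injective for $j<0$ and surjective for $j\ge0$. So $\tr(h\mid\fg_0^x)$ is the sum in the statement.
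\end{proof}

\begin{example}
For $(E_6,\alpha_2)$ and the partially decomposable tensors in $\wedge^3\CC^6$, we have $(t,t)=2$, $(h,h)=4$ and $h=t+\mathrm{diag}(1,0,0,0,0,-1)$. The sum equals $8+2$. Thus $N=10$, in agreement with \cite[Example 2.9]{BFMT2}.
\end{example}

\subsection{Mixed orbits of classical type}

Let $V=\Hom(V_1,V_2)$, with $\dim V_1=m$ and $\dim V_2=n\ge3$. Let $G=GL(V_1)\times SO(V_2)$ and $\epsilon=1$, or $G=GL(V_1)\times Sp(V_2)$ and $\epsilon=-1$. The orbit $O_{r,k}$ consists of the maps $\psi$ whose image $I$ has dimension $r$ and has radical $R=I\cap I^\perp$ of dimension $k$. Here $k\le r\le m$ and $r+k\le n$, and $r-k$ is even if $\epsilon=-1$. If $\epsilon=1$ and $r=k=n/2$ there are two such orbits, and we take either one.

The normal space to the orbit at $\psi$ has a filtration with quotients $\Hom(\ker\psi,V_2/I)$ and $S^2R^*$ (resp.\ $\wedge^2R^*$). In particular
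\begin{equation}\label{eq:codim}
\codim O_{r,k}=(m-r)(n-r)+k(k+\epsilon)/2.
\end{equation}
For $k=0$ the closure is a determinantal variety, whose Gorenstein property is known \cite[(6.1.5)]{Wey}. So we assume $k>0$. We use the following results of L\H{o}rincz \cite[\S\S 4--5]{Lor}.
\begin{itemize}
\item[(L1)] $\overline O_{r,k}$ is normal unless $\epsilon=1$, $r+k=n$ and $k<r$.
\item[(L2)] $\overline O_{m,k}$ is Gorenstein if $\epsilon=-1$. If $\epsilon=1$ and $(m,k)\ne(n/2,n/2)$, it is Gorenstein exactly when $k$ is odd or $k=m$.
\end{itemize}

\begin{theorem}\label{thm:mixed}
Let $k>0$. The variety $Y=\overline O_{r,k}$ is Gorenstein if and only if both of the following hold:
\begin{enumerate}
\item $r=m$ or $m=n-k-\epsilon$;
\item if $\epsilon=1$, then $k$ is odd or $k=r$, and $(r,k)\ne(n/2,n/2)$.
\end{enumerate}
In that case $\Lambda_Y=(\det V_1^*)^b$ as a character of $G$, with $b=k+\epsilon$ if $r=m$ and $b=n-r$ otherwise. The normalization of $Y$ is $K$-trivial exactly when $Y$ is Gorenstein and we are not in the case $\epsilon=1$, $r+k=n$.
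\end{theorem}

\begin{proof}
Suppose that $Y$ or its normalization is $K$-trivial. Every character of $G$ has the form $(\det V_1^*)^b$. The stabilizer of $\psi$ contains $GL(\ker\psi)\times GL(R)$. For $\epsilon=1$ it also contains $S(O(I/R)\times O(I^\perp/R))$. On the stabilizer $\det V_1=\det\ker\psi\otimes\det I$, so \eqref{eq:stab} reads
\[
(\det\ker\psi)^b\otimes(\det I)^b\simeq(\det\ker\psi)^{n-r}\otimes(\det I)^{m-r}\otimes(\det R)^{k+\epsilon}.
\]
If $r<m$, the factor $GL(\ker\psi)$ gives $b=n-r$. The factor $GL(R)$ gives $b-(m-r)=k+\epsilon$. This proves (1) and the value of $b$.

What remains of the identity is that $\det(I/R)^{k+\epsilon}$ is trivial. For $\epsilon=1$, the character $\det(I/R)$ has order two when $k<r$ and $r+k<n$. So in the orthogonal case $k$ is odd, or $k=r$, or $r+k=n$.

\smallskip
\emph{The case $\epsilon=1$, $r+k=n$.}
Here (1) forces $r=m$. The total space $Z$ of $\Hom(V_1,R^\perp)$ over the orthogonal Grassmannian of isotropic $k$-planes $R$ (one component of it if $n=2k$) resolves $Y$. The complement of the open orbit in $Z$ is the irreducible divisor where $V_1\to R^\perp$ is not bijective. At a general point of this divisor, the orthogonal of the image has dimension $k+1$ and carries a form of rank two. It therefore contains only two isotropic $k$-planes, so no divisor is contracted.

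The canonical bundle of $Z$ is the pullback of $\cO(m-(n-k-1))=\cO(1)$, which is nontrivial. Hence the normalization of $Y$ is not $K$-trivial. If $k=r$, then $Y$ is normal by (L1), so it is not Gorenstein. If $k<r$, then (L2) gives the assertion.

\smallskip
\emph{Sufficiency in the other cases.}
Now $Y$ is normal by (L1), and (L2) settles the case $r=m$. Assume that $r<m=n-k-\epsilon$ and that (2) holds. Consider triples $(R,F,F')$, with $R\subset V_2$ isotropic of dimension $k$, and $F\subset F'\subset V_1$ of codimensions $r$ and $r-k$. Let $Z$ be the total space of the bundle with fibre
\[
\{\psi:\ \psi(F)=0,\ \psi(F')\subset R,\ \psi(V_1)\subset R^\perp\}.
\]
This is the resolution of \cite[\S 3.3]{BFMT2}, transposed. Put $\alpha=c_1(R^*)$, $\beta=c_1(V_1/F')$ and $\gamma=c_1(V_1/F)$. The canonical class of the base is $-m\alpha-r\beta-(m-r+k)\gamma$. The first Chern class of the bundle is $-r\alpha-(n-2k)\beta-k\gamma$. Therefore
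\[
K_Z\sim(m-r)(\beta-\alpha-\gamma)+(\epsilon-k)\beta.
\]

Let $\Gamma_1$ be the divisor of the determinant of $F'/F\to R$. Its class is $\beta-\alpha-\gamma$. Let $\Gamma_2$ be the divisor of the discriminant (resp.\ Pfaffian) of the form induced by $\psi$ on $V_1/F'$. Its class is $-2\beta$ (resp.\ $-\beta$). If $k=r$, then $\beta=0$ and $\Gamma_2=0$. We obtain
\[
K_Z\sim(m-r)\Gamma_1+\tfrac{k-1}{2}\,\Gamma_2\quad(\epsilon=1),\qquad
K_Z\sim(m-r)\Gamma_1+(k+1)\Gamma_2\quad(\epsilon=-1).
\]
By (2), the right-hand side is an effective integral divisor.

The complement of $\Gamma_1\cup\Gamma_2$ maps isomorphically onto $O_{r,k}$, and both divisors map to the boundary. A boundary orbit either lies in $\overline O_{r-1,k-1}$, or equals $O_{r,k'}$ with $k'>k$. By \eqref{eq:codim}, its codimension in $Y$ is at least $m-r+1$ in the first case and $k+1$ in the second. Both numbers are at least two. So $K_Z$ is represented by an effective exceptional divisor.

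It follows that $K_Y\sim0$ and that $Y$ has canonical singularities. These are rational, hence Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{KM}. Thus $Y$ is Gorenstein.
\end{proof}

\begin{remark}
The crepant family of \cite[\S 3.3]{BFMT2} is the case $\epsilon=-1$, $r=m-1$, and the cone over $\PP^1\times\PP^1\times\PP^1$ is the case $\epsilon=1$, $m=2$, $n=4$, $r=k=1$. Together with the general, symmetric and skew-symmetric matrices treated in \cite[\S 3.2]{BFMT2}, Theorem \ref{thm:mixed} covers all parabolic representations of classical type. By Theorem \ref{thm:main}, if a normal orbit closure with $k>0$ is not on the list, then none of its reduced degeneracy loci of expected dimension at least two, for an ample bundle on a smooth projective variety, is subcanonical.
\end{remark}

\end{document}
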